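\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\X}{\mathbb{X}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\bb}{\mathsf{b}}

\title{Free and Cofree Differential Algebras\\ by Lifting to Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
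Lemay proved that the $\sT$-differential algebras of a codifferential category are monadic over the base category when it has countable coproducts, and comonadic over the $\sT$-algebras when it has countable products. The hard step is to make Hurwitz series into a $\sT$-algebra, which he does by inductions on sums with binomial coefficients. We give a short proof of both theorems, with the same hypotheses and the same monad and comonad, which needs none of these inductions. The linear rule and the chain rule lift $\sT$ to objects with an endomorphism. The identities required of Hurwitz series then equate maps which commute with the shift, so they need only be checked on constant terms.
\end{abstract}

\section{Introduction}

A codifferential category \cite{BCS} carries a monad $\sT$, thought of as forming algebras of differentiable functions, together with an operator which differentiates them. Blute, Lucyshyn-Wright, and O'Neill \cite{BLO} defined derivations in this setting by means of the chain rule, and Lemay \cite{Lemay} studied $\sT$-algebras with such a derivation into themselves, which he called $\sT$-differential algebras. For the symmetric algebra monad these are the usual commutative differential algebras. In that case the free objects are rings of differential polynomials and the cofree objects are rings of Hurwitz series \cite{GK,Keigher75,Keigher97}, that is, of sequences with the product $(ab)_n=\sum_k\binom{n}{k}a_kb_{n-k}$.

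The two theorems of \cite{Lemay} extend these constructions to codifferential categories. The cofree one is the harder. It requires a $\sT$-algebra structure on the object of sequences in a $\sT$-algebra, and Lemay defines this by a binomial recursion. His proof then uses five inductions on binomial sums: for a Fa\`a di Bruno formula, multiplicativity, the associative law, functoriality, and the unit of the adjunction \cite[Proposition 5.2 and Lemmas 8.1, 8.4, 8.6]{Lemay}.

Our proof starts from another description of the Hurwitz product. To find $(ab)_n$, differentiate the \emph{formal} product of $a$ and $b$ a total of $n$ times, taking the derivative of a sequence to be its shift, and then replace every sequence by its constant term. This recipe applies to any formal expression, that is, to $\sT$ of the object of sequences. The resulting map turns differentiation into the shift, and a map with that property is determined by its constant term. So the $n$-th derivative never has to be expanded.

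\subsection*{Main Definitions and Results}

Lemma \ref{lift} contains all that we need about differentiation: $\sT$ lifts to objects with an endomorphism, and the algebras of the lifted monad are the $\sT$-differential algebras. From it we deduce monadicity over the base category (Theorem \ref{freethm}, which is \cite[Theorem 7.8]{Lemay}) and, independently, comonadicity over $\sT$-algebras (Theorem \ref{cofreethm}, which is \cite[Theorem 8.10]{Lemay}). Both are isomorphisms of categories. Afterwards, one use of the binomial theorem recovers the Hurwitz product and Lemay's recursion (Proposition \ref{hurwitz}), so our comonad is equal to his. No result of \cite{Lemay} is assumed.

The ingredients have the following sources. The lifting operation $f\mapsto f^\sharp$ and most of Lemma \ref{lift} are in \cite[Corollaries 5.7, 5.8, and Section 7]{Lemay}, where they serve the free construction but not the cofree one. The closest later work we know is that of Lemay and Sava \cite{LS}, who use the chain rule to obtain a different lifting of $\sT$, to the arrow category, whose algebras are derivations into modules. Lifting an adjunction to categories of algebras is a classical technique \cite{Johnstone,Keigher75,Kelly}. Defining operations on sequences from a lifted monad, and proving identities by uniqueness, is the bialgebraic method of Turi and Plotkin \cite{TP}; see \cite{HKR} for the case of streams. Garner and Street \cite[Section 4]{GS} use the universal property of the shift, and binomial expansions of commuting operators, in studying weighted Hurwitz products. What is new here, as far as we know, is the observation that $f\mapsto f^\sharp$ brings Lemay's cofree construction within reach of these methods.

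\subparagraph*{Conventions:} Composition is written diagrammatically, so $f;g$ is $f$ followed by $g$, and monoidal categories are taken to be strict. Numbering in \cite{Lemay} refers to the arXiv version. We use the following elementary fact and its dual \cite[IV.1, VI.1, VI.3]{MacLane}. Let $U$ be a functor such that each object $A$ of its codomain has a universal arrow $\alpha:A\to UFA$. Then $F$ extends uniquely to a left adjoint of $U$ with unit $\alpha$. If $\varepsilon$ is the counit, then $(UF,U\varepsilon F,\alpha)$ is a monad, and $C\mapsto(UC,U\varepsilon_C)$, $f\mapsto Uf$ is a functor into its category of algebras, called the \textbf{comparison functor}.

\section{Codifferential Categories}

This section fixes definitions and notation, following \cite{BCS,BLO,Lemay}. For a monad $(\sT,\mu,\eta)$ on $\X$, a \textbf{$\sT$-algebra} $(A,\nu)$ has a map $\nu:\sT A\to A$ with $\eta;\nu=1$ and $\mu;\nu=\sT(\nu);\nu$. A morphism $g:(A,\nu)\to(A',\nu')$ satisfies $\nu;g=\sT(g);\nu'$, and the resulting category is $\X^\sT$.

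\begin{definition}
A \textbf{codifferential category} is a symmetric monoidal category $\X$ whose hom-sets are commutative monoids, with composition and $\otimes$ preserving $+$ and $0$ in each variable, together with a monad $(\sT,\mu,\eta)$ and natural transformations
\[\sm:\sT A\otimes\sT A\to\sT A,\qquad \su:K\to\sT A,\qquad \sd:\sT A\to\sT A\otimes A,\]
where $K$ is the monoidal unit. Each $(\sT A,\sm,\su)$ must be a commutative monoid, $\mu$ must be a monoid morphism, and, with $\sigma$ the symmetry, the following must hold:
\begin{description}
\item[{[d.1]}] Constant Rule: $\su;\sd=0$
\item[{[d.2]}] Leibniz Rule: $\sm;\sd=(\sd\otimes1);(1\otimes\sigma);(\sm\otimes1)+(1\otimes\sd);(\sm\otimes1)$
\item[{[d.3]}] Linear Rule: $\eta;\sd=\su\otimes1$
\item[{[d.4]}] Chain Rule: $\mu;\sd=\sd;(\mu\otimes\sd);(\sm\otimes1)$
\item[{[d.5]}] Interchange Rule: $\sd;(\sd\otimes1)=\sd;(\sd\otimes1);(1\otimes\sigma)$
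\end{description}
\end{definition}

From now on $\X$ is a codifferential category. A $\sT$-algebra $(A,\nu)$ has the multiplication $\sm^\nu:=(\eta\otimes\eta);\sm;\nu$ and the unit $\su^\nu:=\su;\nu$. Since $\eta$ and $\sm$ are natural and $\mu$ is a monoid morphism,
\begin{equation}\label{numult}
(\nu\otimes\nu);\sm^\nu=(\eta\otimes\eta);\sm;\sT(\nu);\nu=(\eta\otimes\eta);\sm;\mu;\nu=\sm;\nu.
\end{equation}

\section{\texorpdfstring{$\sT$}{T}-Differential Algebras}

In this section we restate the axiom of a $\sT$-differential algebra as the requirement that its structure map commute with two endomorphisms.

Consider pairs $(X,f)$ of an object and an arbitrary map $f:X\to X$. We call a map $g:(X,f)\to(X',f')$ \textbf{equivariant} if $f;g=g;f'$. Identities and composites of equivariant maps are equivariant.

\begin{definition}[\cite{Lemay}]
A \textbf{$\sT$-differential algebra} $(A,\nu,\sD)$ is a $\sT$-algebra $(A,\nu)$ with a map $\sD:A\to A$ satisfying
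\begin{equation}\label{chain}
\nu;\sD=\sd;(\nu\otimes\sD);\sm^\nu.
\end{equation}
The morphisms are the equivariant $\sT$-algebra morphisms, and the resulting category is $\sD[\X^\sT]$.
\end{definition}

For any $f:X\to X$, define
\[f^\sharp:=\sd;(1\otimes(f;\eta));\sm\ :\ \sT X\to\sT X.\]
For the symmetric algebra monad, $f^\sharp$ is the derivation which agrees with $f$ on generators.

\begin{lemma}\label{lift}\leavevmode
\begin{enumerate}[(i)]
\item If $g:(X,f)\to(X',f')$ is equivariant, then so is $\sT(g):(\sT X,f^\sharp)\to(\sT X',f'^\sharp)$.
\item $\eta:(X,f)\to(\sT X,f^\sharp)$ is equivariant.
\item $\mu:(\sT\sT X,f^{\sharp\sharp})\to(\sT X,f^\sharp)$ is equivariant.
\item For a $\sT$-algebra $(A,\nu)$ and a map $\sD:A\to A$, the triple $(A,\nu,\sD)$ is a $\sT$-differential algebra if and only if $\nu:(\sT A,\sD^\sharp)\to(A,\sD)$ is equivariant.
\end{enumerate}
In particular, by (iii) and (iv), every $(\sT X,\mu,f^\sharp)$ is a $\sT$-differential algebra.
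\end{lemma}

\begin{proof}
Part (i) is the naturality of $\sd$, $\eta$, and $\sm$. For (ii), the linear rule gives $\eta;f^\sharp=(\su\otimes(f;\eta));\sm=f;\eta$. For (iii):
\begin{align*}
\mu;f^\sharp&=\sd;(\mu\otimes\sd);(\sm\otimes(f;\eta));\sm\tag{Chain rule}\\
&=\sd;(\mu\otimes f^\sharp);\sm\tag{Associativity of $\sm$}\\
&=\sd;(1\otimes(f^\sharp;\eta));(\mu\otimes\mu);\sm\tag{$\eta;\mu=1$}\\
&=f^{\sharp\sharp};\mu.\tag{$\mu$ is a monoid morphism}
\end{align*}
For (iv), equation (\ref{numult}) and $\eta;\nu=1$ give $\sD^\sharp;\nu=\sd;(\nu\otimes\sD);\sm^\nu$, the right side of (\ref{chain}).
\end{proof}

\section{Free \texorpdfstring{$\sT$}{T}-Differential Algebras}

In this section $\X$ has countable coproducts. Write $\bigoplus A$ for the coproduct of copies of $A$ indexed by $\mathbb{N}$, with injections $\iota_n$, and define the shift $\bb:\bigoplus A\to\bigoplus A$ by $\iota_n;\bb=\iota_{n+1}$. For $f:A\to A$, define $f^\natural:\bigoplus A\to A$ by $\iota_n;f^\natural=f^n$. As in \cite{Lemay}, put
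\[\textstyle\sB A:=\sT(\bigoplus A),\qquad\sB(g):=\sT(\bigoplus g),\qquad\alpha:=\iota_0;\eta,\qquad\beta:=\sT((\bb^\sharp)^\natural);\mu.\]

\begin{proposition}\label{free}
For every $\sT$-differential algebra $(X,\xi,\sD)$ and map $g:A\to X$, there is a unique morphism $k:(\sB A,\mu,\bb^\sharp)\to(X,\xi,\sD)$ with $\alpha;k=g$.
\end{proposition}

\begin{proof}
As $(\sB A,\mu)$ is a free $\sT$-algebra, the $\sT$-algebra morphisms $k:(\sB A,\mu)\to(X,\xi)$ correspond to the maps $j:\bigoplus A\to X$ by $j=\eta;k$ and $k=\sT(j);\xi$. By these two formulas and Lemma \ref{lift}, $k$ is equivariant if and only if $j$ is. So the conditions on $k$ say that $\iota_0;j=g$ and $\iota_{n+1};j=\iota_n;j;\sD$. Their unique solution is $\iota_n;j=g;\sD^n$.
\end{proof}

\begin{theorem}\label{freethm}
The triple $(\sB,\beta,\alpha)$ is a monad on $\X$. The functor which sends $(A,\nu,\sD)$ to $(A,\sT(\sD^\natural);\nu)$ and leaves maps unchanged is an isomorphism $\sD[\X^\sT]\cong\X^\sB$.
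\end{theorem}

\begin{proof}
By Proposition \ref{free}, the forgetful functor $\sD[\X^\sT]\to\X$ has a left adjoint with unit $\alpha$ and counit $\varepsilon=\sT(\sD^\natural);\nu$. It sends $g$ to $\sB(g)$, since this is a morphism by Lemma \ref{lift}(i) and $\alpha;\sB(g)=g;\alpha$. So the induced monad is $(\sB,\beta,\alpha)$, and the stated functor is the comparison functor. We invert it by Beck's argument \cite[VI.7]{MacLane}, which is short enough to give in full.

For a $\sB$-algebra $(A,\chi)$, put
\[\nu:=\sT(\alpha);\mu;\chi,\qquad\qquad\sD:=\alpha;\bb^\sharp;\chi.\]
Morphisms of $\sB$-algebras preserve $\nu$ and $\sD$, because $\sT(\alpha);\mu$ and $\alpha;\bb^\sharp$ are natural in $A$. If $\chi$ is the counit $\varepsilon$ at a $\sT$-differential algebra, these formulas return the original structure, because $\varepsilon$ is a morphism and $\alpha;\varepsilon=1$. It remains to show, for arbitrary $\chi$, that $(A,\nu,\sD)$ is a $\sT$-differential algebra with counit $\chi$.

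We have $\chi;\alpha=\alpha;\sB(\chi)$ and $\alpha;\beta=1$, and both $\sB(\chi)$ and $\beta$ are morphisms of $\sD[\X^\sT]$. Hence
\begin{gather*}
\sT(\chi);\nu=\sT(\alpha);\mu;\sB(\chi);\chi=\sT(\alpha);\mu;\beta;\chi=\mu;\chi,\\
\chi;\sD=\alpha;\bb^\sharp;\sB(\chi);\chi=\alpha;\bb^\sharp;\beta;\chi=\bb^\sharp;\chi.
\end{gather*}
So $\chi$ preserves both operations, and the three axioms of $(\sB A,\mu,\bb^\sharp)$ give
\begin{gather*}
\chi;\eta;\nu=\eta;\mu;\chi=\chi,\\
\sT\sT(\chi);\mu;\nu=\mu;\mu;\chi=\sT(\mu);\mu;\chi=\sT\sT(\chi);\sT(\nu);\nu,\\
\sT(\chi);\nu;\sD=\mu;\bb^\sharp;\chi=\bb^{\sharp\sharp};\mu;\chi=\sT(\chi);\sD^\sharp;\nu.
\end{gather*}
Since $\alpha;\chi=1$, we may cancel $\chi$, $\sT\sT(\chi)$, and $\sT(\chi)$ on the left, so $(A,\nu,\sD)$ is a $\sT$-differential algebra. Finally $\chi$ is a morphism with $\alpha;\chi=1$, so $\chi=\varepsilon$ by Proposition \ref{free}.
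\end{proof}

\section{Cofree \texorpdfstring{$\sT$}{T}-Differential Algebras}

In this section $\X$ has countable products, and coproducts are not assumed. Write $\prod A$ for the product of copies of $A$ indexed by $\mathbb{N}$, with projections $\pi_n$, and define the shift $\sh:\prod A\to\prod A$ by $\sh;\pi_n=\pi_{n+1}$. The \textbf{constant term} of a map $k:X\to\prod A$ is $k;\pi_0$.

\begin{lemma}\label{shift}
For every pair $(X,f)$ and map $g:X\to A$, there is a unique equivariant map $\widehat g:(X,f)\to(\prod A,\sh)$ with constant term $g$. It is given by $\widehat g;\pi_n=f^n;g$.
\end{lemma}

\begin{proof}
The formula is forced because $\pi_n=\sh^n;\pi_0$. It defines an equivariant map because $f;\widehat g;\pi_n=f^{n+1};g=\widehat g;\sh;\pi_n$.
\end{proof}

For a $\sT$-algebra $(A,\nu)$, let $\omega^\nu:(\sT(\prod A),\sh^\sharp)\to(\prod A,\sh)$ be the equivariant map with constant term $\sT(\pi_0);\nu$. This is the recipe of the introduction:
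\begin{equation}\label{omega}
\omega^\nu;\pi_n=(\sh^\sharp)^n;\sT(\pi_0);\nu.
\end{equation}

\begin{proposition}\label{cofree}
The triple $(\prod A,\omega^\nu,\sh)$ is a $\sT$-differential algebra, and $\pi_0$ is a $\sT$-algebra morphism. For every $\sT$-differential algebra $(X,\xi,\sD)$ and $\sT$-algebra morphism $g:(X,\xi)\to(A,\nu)$, the map $\widehat g$ is the unique morphism $(X,\xi,\sD)\to(\prod A,\omega^\nu,\sh)$ with constant term $g$.
\end{proposition}

\begin{proof}
Take $(X,\xi,\sD)$ and $g$ as in the statement. By Lemma \ref{lift}, both $\xi;\widehat g$ and $\sT(\widehat g);\omega^\nu$ are equivariant maps $(\sT X,\sD^\sharp)\to(\prod A,\sh)$. Their constant terms are $\xi;g$ and $\sT(g);\nu$, which agree. So by Lemma \ref{shift},
\begin{equation}\label{key}
\xi;\widehat g=\sT(\widehat g);\omega^\nu.
\end{equation}
Apply this to $(\sT(\prod A),\mu,\sh^\sharp)$ and the $\sT$-algebra morphism $g=\sT(\pi_0);\nu$. Then $\widehat g=\omega^\nu$, and (\ref{key}) is the associative law $\mu;\omega^\nu=\sT(\omega^\nu);\omega^\nu$. Next, $\eta;\omega^\nu$ is equivariant with constant term $\eta;\sT(\pi_0);\nu=\pi_0$, so it is the identity. Thus $(\prod A,\omega^\nu)$ is a $\sT$-algebra.

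The two defining properties of $\omega^\nu$ now say that $(\prod A,\omega^\nu,\sh)$ is a $\sT$-differential algebra (Lemma \ref{lift}(iv)) and that $\pi_0$ is a $\sT$-algebra morphism. For general $g$, the map $\widehat g$ is a morphism by (\ref{key}), and it is unique by Lemma \ref{shift}.
\end{proof}

Put $\sH(A,\nu):=(\prod A,\omega^\nu)$ and $\sH(g):=\prod g$. For $f:A\to A$, let $f^\diamondsuit:(A,f)\to(\prod A,\sh)$ be the equivariant map with constant term $1_A$, so that $f^\diamondsuit;\pi_n=f^n$.

\begin{theorem}\label{cofreethm}
The triple $(\sH,\sh^\diamondsuit,\pi_0)$ is a comonad on $\X^\sT$. The functor which sends $(A,\nu,\sD)$ to $(A,\nu,\sD^\diamondsuit)$ and leaves maps unchanged is an isomorphism from $\sD[\X^\sT]$ to the category of $\sH$-coalgebras.
\end{theorem}

\begin{proof}
By Proposition \ref{cofree}, the forgetful functor $\sD[\X^\sT]\to\X^\sT$ has a right adjoint with counit $\pi_0$ and unit $\sD^\diamondsuit$. It sends $g$ to $\widehat{\pi_0;g}=\prod g$. So the induced comonad is $(\sH,\sh^\diamondsuit,\pi_0)$, and the stated functor is the comparison functor.

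It is injective on objects because $\sD^\diamondsuit;\pi_1=\sD$. It is full and faithful because the equation $\sD^\diamondsuit;\prod g=g;\sD'^\diamondsuit$ says that $\sD^n;g=g;\sD'^n$ for all $n$, that is, that $g$ is equivariant.

For surjectivity on objects, let $\kappa:(A,\nu)\to\sH(A,\nu)$ be a coalgebra and put $\sD:=\kappa;\pi_1$. Following the coassociative law $\kappa;\prod\kappa=\kappa;\sh^\diamondsuit$ by $\pi_1$ gives $\sD;\kappa=\kappa;\sh$. So $\kappa$ is equivariant, and its constant term is $1_A$ by the counit law. Hence $\kappa=\sD^\diamondsuit$. Moreover $\nu;\kappa=\sT(\kappa);\omega^\nu$ is equivariant by Lemma \ref{lift}(i), so
\[\nu;\sD=\nu;\kappa;\sh;\pi_0=\sD^\sharp;\nu;\kappa;\pi_0=\sD^\sharp;\nu.\]
By Lemma \ref{lift}(iv), $(A,\nu,\sD)$ is a $\sT$-differential algebra.
\end{proof}

So far we have not added any two maps. Sums enter only when we compute the multiplication of $\sH(A,\nu)$ and compare $\omega^\nu$ with the map of \cite{Lemay}, which is defined by the recursion in (iii) below.

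\begin{proposition}\label{hurwitz}
Let $(A,\nu)$ be a $\sT$-algebra, and write $\omega:=\omega^\nu$ and $\omega_n:=\omega;\pi_n$. For all $n\in\mathbb{N}$:
\begin{enumerate}[(i)]
\item $\su^\omega;\pi_0=\su^\nu$ and $\su^\omega;\pi_{n+1}=0$.
\item $\sm^\omega;\pi_n=\sum_{k=0}^n\binom{n}{k}\cdot(\pi_k\otimes\pi_{n-k});\sm^\nu$.
\item $\omega_0=\sT(\pi_0);\nu$ and $\omega_{n+1}=\sum_{k=0}^n\binom{n}{k}\cdot\sd;(\omega_k\otimes\pi_{n-k+1});\sm^\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This follows from (\ref{omega}), since $\su$ is natural and $\su;\sh^\sharp=0$ by the constant rule.

(ii) Follow both sides of the Leibniz rule by $(1\otimes(\sh;\eta));\sm$. As $\sm$ is associative and commutative, the result is $\sm;\sh^\sharp=(\sh^\sharp\otimes1+1\otimes\sh^\sharp);\sm$. Since $\eta$ and $\omega$ are equivariant, it follows that
\[\textstyle\sm^\omega=(\eta\otimes\eta);\sm;\omega\ :\ (\prod A\otimes\prod A,\ \sh\otimes1+1\otimes\sh)\to(\prod A,\sh)\]
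is equivariant. Its constant term is $(\eta\otimes\eta);\sm;\sT(\pi_0);\nu=(\pi_0\otimes\pi_0);\sm^\nu$. By Lemma \ref{shift},
\[\sm^\omega;\pi_n=(\sh\otimes1+1\otimes\sh)^n;(\pi_0\otimes\pi_0);\sm^\nu.\]
Now apply the binomial theorem to the commuting maps $\sh\otimes1$ and $1\otimes\sh$.

(iii) The formula for $\omega_0$ holds by definition. By (\ref{chain}), $\omega_{n+1}=\omega;\sh;\pi_n=\sd;(\omega\otimes\sh);\sm^\omega;\pi_n$, and we substitute (ii).
\end{proof}

\begin{example}
Let $\sT$ be the symmetric algebra monad on modules over a commutative ring, let $a=(a_0,a_1,\dots)$ be a sequence in a commutative algebra $A$, and let $p$ be a polynomial. Write $x_k\in\sT(\prod A)$ for the generator given by the $k$-fold shift of $a$. Then $\sh^\sharp$ is a derivation with $x_k\mapsto x_{k+1}$, and $\sT(\pi_0);\nu$ substitutes $a_k$ for $x_k$. Applying (\ref{omega}) to $p(x_0)$ gives
\[p(a)=\bigl(p(a_0),\ p'(a_0)a_1,\ p''(a_0)a_1^2+p'(a_0)a_2,\ \dots\bigr)\]
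in the ring of Hurwitz series.
\end{example}

\section{Conclusion}

Among the five axioms for $\sd$, the proofs of Theorems \ref{freethm} and \ref{cofreethm} use only the linear rule and the chain rule, once each, in Lemma \ref{lift}. The remaining arguments for these theorems apply to any monad with an operation $f\mapsto f^\sharp$ satisfying parts (i)--(iii) of that lemma, when (iv) is taken as the definition of the algebras. For instance, $f^\sharp=\sT(f)$ gives $\sT$-algebras with an endomorphism, and (\ref{omega}) becomes the pointwise structure on $\prod A$. The constant rule and the Leibniz rule are needed only to recognize the unit and product of the cofree object as those of Hurwitz series.

\end{document}
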